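\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ct}{ct}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{The Brauer-Chen algebra at special values of the parameters}
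\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreou proved that the Brauer-Chen algebra of a complex reflection group is semisimple, and found its simple modules, in characteristic zero and for a transcendental loop parameter $\delta$. We remove both hypotheses. For every complex reflection group and every specialization of the ring of definition to a field, we classify the simple modules and give a necessary and sufficient condition for semisimplicity. The condition comes from a Jantzen sum formula, which factors all Gram determinants into explicit linear forms. We also treat the flat limit at $\delta=0$, extend Wenzl's integrality theorem to all complex reflection groups, and list the non-semisimple parameters for the infinite series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and earlier work}
Wenzl \cite{We} showed that the complex Brauer algebra on $n$ strands is semisimple unless its parameter $\delta$ is an integer. The exact set of exceptions, over any field, was found by Rui and Rui--Si \cite{Ru,RS1}, who also computed the Gram determinants recursively \cite{RS2}. For cyclotomic Brauer algebras there is a criterion of Rui and Xu \cite{RX}, and a reduction to Brauer and walled Brauer algebras due to Bowman, Cox and De Visscher \cite{BCD}.

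Chen \cite{Ch} attached an algebra of Brauer type to every complex reflection group $W$. It depends on $\delta$ and on a parameter $\mu_s$ for each class of reflections, and in types ADE it is the algebra of Cohen, Frenk and Wales \cite{CFW}. We use the version $\Br(W)$ of Marin \cite{Ma2}, who described its first nontrivial quotient for generic $\delta$. Andreou \cite{An} then settled the generic case. Over a large enough field of characteristic zero, with $\delta$ transcendental over the $\mu_s$, he proved that $\Br(W)$ is split semisimple, and that its simple modules are indexed by certain \emph{admissible pairs} $(B,V)$. Here $B$ is a collection of pairwise transverse reflecting hyperplanes and $V$ is a simple module of its stabilizer.

For special parameters, the closest work is that of Liu and Luan \cite{LL}. Over $\mathbb C$, they determine the semisimple parameters for Brauer algebras of finite Coxeter types. They proceed type by type, using reflection class sums and exact matrix computations in the exceptional types. Their algebras are Brauer-Chen algebras in types ADE, and are defined by folding in the other types. We know of no earlier criterion for general $W$.

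\subsection{Overview of the results}
Let $k$ be any field, and let $\delta$ and the $\mu_s$ be any nonzero elements of $k$. These are all the specializations to fields of the ring of definition used in \cite{An}. To each admissible pair $\lambda=(B,V)$ we attach a standard module $\Delta(\lambda)$. We show that the heads of these modules are exactly the simple modules (Theorem \ref{th:simple}), and that the dimension of the algebra does not depend on $\delta$ (Theorem \ref{th:dim}).

The main result is Theorem \ref{th:ss}. Take $k$ algebraically closed, which does not affect semisimplicity. Let $z_\lambda$ be the scalar by which $\sum\mu_ss$, summed over the reflections stabilizing $B$, acts on $V$. For a second pair $\nu=(C,U)$ with $C\subsetneq B$, we define an integer $a(\lambda,\nu)$ by an explicit inner product of characters. Then \emph{$\Br(W)$ is semisimple if and only if $\operatorname{char}k\nmid|W|$ and}
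\[
(|B|-|C|)\,\delta\ne z_\lambda-z_\nu\qquad\text{\emph{whenever }}a(\lambda,\nu)\neq0 .
\]
The same integers are the coefficients of a Jantzen sum formula (Theorem \ref{th:sum}). It gives every Gram determinant and decides which standard modules are simple. One consequence is that, in characteristic zero and with all $\mu_s=1$, the algebra is semisimple for every $\delta\notin\Z$ (Corollary \ref{cor:int}). Theorem \ref{th:zero} covers the remaining value $\delta=0$, for the flat limit of the algebra. In Theorem \ref{th:series} we evaluate the criterion for $G(m,p,n)$. For the exceptional groups it is a finite calculation with characters, which we carry out only for $H_3$.

The method of proof, in which a central element locates the factors of a determinant and a degree count gives their exponents, is borrowed from the theory of Verma modules \cite{Ja,KK}. The difficulty here lies at $\delta=0$, where the determinants have zeros but the idempotents $e_H/\delta$ do not exist. We overcome it with a suitable order over $k[\delta]$. None of the computer calculations of \cite{An} is used.

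\section{Preliminaries}

The Brauer-Chen algebra of a product is the tensor product of the algebras of the factors. We therefore assume throughout that $W$ is irreducible.

\subsection{Transverse hyperplanes}
Let $\cR$ and $\cH$ be the sets of reflections and of reflecting hyperplanes of $W$. Write $H_s$ for the hyperplane of $s$, and $\cR_{K\to H}=\{s\in\cR\mid sK=H\}$. A \emph{root} of $H$ is a nonzero vector orthogonal to $H$ for a fixed invariant hermitian form. Two distinct hyperplanes are \emph{transverse}, written $H\pitchfork K$, if no third element of $\cH$ contains $H\cap K$. A \emph{collection} will always mean a possibly empty set of pairwise transverse hyperplanes, and $\cC$ is the set of collections. For $B\in\cC$ and $H\notin B$, let $N(H,B)$ be the set of members of $B$ not transverse with $H$. If it is empty we write $H\pitchfork B$.

\begin{lemma}[{\cite[\S2.2]{An}}]\label{lem:basic}
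Transverse hyperplanes have orthogonal roots. If $H\ne K$ and $s\in\cR_{K\to H}$, then $H_s\supseteq H\cap K$, the hyperplanes $H,K$ are not transverse, and $sH'=H'$ for every $H'$ transverse with both.
\end{lemma}

\begin{lemma}\label{lem:N}
If $s\in\cR$, $B\in\cC$ and $H\in sB\setminus B$, then $N(H,B)=B\setminus sB$.
\end{lemma}
\begin{proof}
The members of $B\cap sB$ are transverse with $H$. Conversely, let $K\in B$ be transverse with $H$. By Lemma \ref{lem:basic}, $K\neq s^{-1}H$, so $K$ is transverse with $s^{-1}H\in B$, and $K=sK\in sB$.
\end{proof}

\subsection{Parabolic subgroups of rank three}
We call $G_{23}=H_3$, $G_{25}$, $G_{30}=H_4$ and $G_{32}$ the \emph{framed} groups, and all other irreducible groups \emph{ordinary}. We need the following standard facts from the classification; see \cite[\S6.4 and Appendix C]{OT}.
\begin{itemize}
\item[(C1)] The irreducible groups of rank three having a transverse pair are $G(m,p,3)$ with $p<m$, $G_{26}$, $A_3$, $G_{23}$ and $G_{25}$. In the last three, being equal or transverse is an equivalence relation.
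\item[(C2)] An ordinary group has no parabolic subgroup of type $G_{23}$ or $G_{25}$. The irreducible parabolic subgroups of rank three have type $A_3$ or $G_{23}$ in $G_{30}$, and type $G_{25}$ in $G_{32}$.
\item[(C3)] In a framed group, each transverse pair lies in a unique maximal collection, called a \emph{frame}, whose size is the rank. Any three members of a frame form a frame of a parabolic subgroup of type $G_{23}$ or $G_{25}$.
\item[(C4)] Every prime not exceeding the rank of $W$ divides $|W|$.
\end{itemize}
A collection is \emph{null} if two of its members are hyperplanes of a parabolic subgroup of type $G_{26}$ or $G(m,p,3)$ with $p<m$. If $K,K'\in N(H,B)$ are distinct, the parabolic subgroup fixing $H\cap K\cap K'$ is irreducible of rank three. So, unless $B$ is null, it has type $A_3$, $G_{23}$ or $G_{25}$. In the first two cases $\cR_{K\to H}$ consists of a single involution $s_K$, and $s_K$ is conjugate to $s_{K'}$.

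\begin{lemma}\label{lem:star}
Let $W$ be ordinary, $B$ not null, and $K,K'$ distinct members of $N=N(H,B)$. Put $g=s_Ks_{K'}$. If $|N|\ne3$, then $gB=B$. Three members $K,K',K''$ of $N$ determine, together with $H$, a hyperplane $H^*$ such that $H^*\in B$ if and only if $|N|\ne3$. If $|N|=3$, then $B\cup gB=B\cup\{H^*\}$ is a collection.
\end{lemma}
\begin{proof}
Choose roots of squared length $2$ with $\langle\alpha_H,\alpha_K\rangle=-1$ for all $K\in N$. Then $s_K$ has root $\alpha_H+\alpha_K$. Hence $g$ exchanges $K$ and $K'$, fixes the members of $B\setminus N$, and sends the root of a third member $K''\in N$ to
\[
\alpha^*=2\alpha_H+\alpha_K+\alpha_{K'}+\alpha_{K''}.
\]
Let $H^*$ be the hyperplane with root $\alpha^*$. This root is orthogonal to $\alpha_K,\alpha_{K'},\alpha_{K''}$ but not to $\alpha_H$. The root of a fourth member of $N$ has product $-2$ with $\alpha^*$, so that member is $H^*$. This leaves only the last claim. If $|N|=3$, then $gB=(B\setminus\{K''\})\cup\{H^*\}$ is a collection, and the symmetry of $\alpha^*$ shows that $H^*\pitchfork K''$ too.
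\end{proof}

The next lemma is the ``bar condition'' of \cite[\S7]{An}, which is checked there by computer for exceptional groups.

\begin{lemma}\label{lem:bar}
Let $B$ be not null and $K,K'\in N(H,B)$ distinct. The union of the $sB$, for $s\in\cR_{K\to H}\cup\cR_{K'\to H}$, is a collection.
\end{lemma}
\begin{proof}
For ordinary $W$ the union is $s_K(B\cup gB)$. Let $W$ be framed. Each such $s$ lies in the parabolic subgroup fixing $H\cap K\cap K'$, so $sK$ and $sK'$ lie in the equivalence class of $H$ given by (C1). By (C3), $sB$ lies in the unique frame containing that class.
\end{proof}

\subsection{Closed collections}
\begin{definition}
If $W$ is ordinary, a collection $B$ is \emph{closed} if it is not null and $|N(H,B)|\ne3$ for all $H\notin B$. If $W$ is framed, $B$ is \emph{closed} if $|B|\le1$ or $B$ is a frame.
\end{definition}

In types ADE these are the admissible sets of \cite{CFW}. Let $W$ be ordinary and $C\in\cC$. Adjoin hyperplanes $H^*$ to $C$, as in Lemma \ref{lem:star}, until the result is null or closed. A closed collection containing $C$ contains everything adjoined. So either we reach a null collection, and no closed collection contains $C$, or we reach the smallest closed collection containing $C$. We call it the \emph{closure} $\overline C$.

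\section{The Brauer-Chen algebra}\label{sec:alg}

\subsection{Definition and first relations}
Fix a field $k$, an element $\delta\in k^\times$, and elements $\mu_s\in k^\times$, $s\in\cR$, constant on conjugacy classes. For $H\neq K$ put $Y_{H,K}=\sum_{s\in\cR_{K\to H}}\mu_ss$.

\begin{definition}
The algebra $A=\Br^k(W)$ is generated by $kW$ and elements $e_H$, $H\in\cH$, with the relations
\begin{itemize}
\item[(B1)] $e_H^2=\delta e_H$;
\item[(B2)] $we_Hw^{-1}=e_{wH}$ for $w\in W$;
\item[(B3)] $se_H=e_H$ if $H_s=H$;
\item[(B4)] $e_He_K=e_Ke_H$ if $H\pitchfork K$;
\item[(B5)] $e_He_K=Y_{H,K}e_K$ if $H,K$ are distinct and not transverse.
\end{itemize}
\end{definition}

Everything in this section also holds over $k[t^{\pm1}]$, with an indeterminate $t$ in place of $\delta$. For $B\in\cC$ put $e_B=\prod_{H\in B}e_H$, and let $\eps_B=\delta^{-|B|}e_B$ be the corresponding idempotent. Then
\begin{equation}\label{eq:mult}
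\begin{aligned}
&e_H\eps_B=\eps_Be_H=\delta\eps_{B\cup\{H\}}&&\text{if }H\in B\text{ or }H\pitchfork B,\\
&e_H\eps_B=Y_{H,K}\eps_B,\quad \eps_Be_H=\eps_BY_{K,H}&&\text{if }K\in N(H,B).
\end{aligned}
\end{equation}
Hence the $w\eps_B$ with $|B|\ge r$ span a two-sided ideal $I_r$, and $I_0=A$.

\begin{lemma}\label{lem:null}
If $B$ is null, then $\eps_B=0$.
\end{lemma}
\begin{proof}
The relations for a parabolic subgroup are among those for $W$, so we may assume that $W$ has rank three. In $\Br(G_{26})$ one has $e_B=0$ for every transverse pair $B$; this is proved by hand, over the ring of definition, in \cite[\S7.3.2]{An}. In $G(m,p,3)$ we may take $B=\{K,K'\}$ with equations $z_3=0$ and $z_1=z_2$. The hyperplane $H:z_1=z_3$ is transverse with neither. Now $Y_{H,K}=0$, while $Y_{H,K'}$ is a nonzero multiple of one reflection, and \eqref{eq:mult} applies.
\end{proof}

\begin{lemma}\label{lem:closure}
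Let $W\ne G_{25},G_{32}$, let $B$ be not null, and let $K,K'\in N(H,B)$ be distinct. Then $g=s_Ks_{K'}$ satisfies $g\eps_B=\eps_B=\eps_{B\cup gB}$. If $B$ is neither null nor closed, then $H,K,K'$ can be chosen so that $gB\ne B$.
\end{lemma}
\begin{proof}
By \eqref{eq:mult}, $s_K\eps_B=s_{K'}\eps_B$ and $\eps_Bs_K=\eps_Bs_{K'}$. So $g\eps_B=\eps_B=\eps_Bg$, whence $\eps_{gB}=\eps_B$ and $\eps_{B\cup gB}=\eps_B$.

For ordinary $W$ the last claim is in Lemma \ref{lem:star}. For $G_{23}$ and $G_{30}$, take $K,K'\in B$ and $K''\notin B$ in the same frame. Let $H$ be a further hyperplane of the subgroup $G_{23}$ given by (C3). The distinct reflections $s_K,s_{K'}$ both map $\{K,K',K''\}$ onto the class of $H$. They agree on none of the three, since at most one reflection maps a given hyperplane to another. So $g$ permutes the three cyclically, and $K''\in gB$.
\end{proof}

In particular, for ordinary $W$, we have $\eps_C=\eps_{\overline C}$ if $C$ has a closure, and $\eps_C=0$ otherwise.

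\subsection{Admissibility}
For conjugate collections $B\ne B'$, $K\in B\setminus B'$ and $H\in B'\setminus B$, let $Y^{B',B}_{H,K}$ be the part of $Y_{H,K}$ supported on the reflections with $sB=B'$.

\begin{definition}
Let $J_B$ be the two-sided ideal of $k\Stab(B)$ generated by the $s-1$ with $H_s\in B$, and by all elements
\[
w^{-1}\big(Y^{B',B}_{H,K}-Y^{B',B}_{H',K'}\big),\qquad B'=wB,\quad K,K'\in B\setminus B',\quad H,H'\in B'\setminus B .
\]
Put $Q_B=k\Stab(B)/J_B$. We call $B$ \emph{admissible} if $Q_B\ne0$. An \emph{admissible pair} is a pair $(B,V)$ with $V$ a simple $Q_B$-module. The set of admissible pairs up to $W$-conjugacy is denoted by $\Pi$.
\end{definition}

These notions do not involve $\delta$. In characteristic zero they agree with those of \cite{An}, where only the generators with $H=H'$ are needed. Indeed $\sum_KY^{B',B}_{H,K}$ is independent of $H$, and one may divide by $|B\setminus B'|$.

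\begin{lemma}\label{lem:J}
We have $J_B\eps_B\subseteq I_{|B|+1}$.
\end{lemma}
\begin{proof}
We follow \cite[\S7.1]{An}. We may assume that $B$ is not null. As $\Stab(B)$ commutes with $\eps_B$, it suffices to treat the generators of the second kind with $H=H'$ or $K=K'$. We may also assume that the generator is nonzero, so that one of the reflections involved maps $B$ to $B'$.

Let $H=H'$. By Lemma \ref{lem:N} and \eqref{eq:mult}, $\eps_{B'}(Y_{H,K}-Y_{H,K'})\eps_B=0$. A term $\eps_{B'}s\eps_B=\eps_{B'}\eps_{sB}s$ equals $s\eps_B$ if $sB=B'$. Otherwise it lies in $I_{|B|+1}$, because $B'\cup sB$ is a collection by Lemma \ref{lem:bar}. This proves the claim. If $K=K'$, start from $\eps_{B'}(Y_{H,K}-Y_{H',K})=0$, multiply by $\eps_B$ on the right, and apply Lemma \ref{lem:bar} to the collections $s^{-1}B'$.
\end{proof}

\section{The simple modules of $\Br^k(W)$}

\subsection{Construction of the standard modules}
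For a $Q_B$-module $V$, write
\[
\Delta(B,V)=\Ind_{\Stab(B)}^WV=\bigoplus_{B'\sim B}V^{B'},\qquad V^{wB}=w\otimes V .
\]
For $C\in\cC$ let $P_C$ be the projection onto the sum of the $V^{B'}$ with $B'\supseteq C$, and put $P_H=P_{\{H\}}$. Let $X$ be the operator with zero diagonal blocks whose block $V^{B'}\to V^{B''}$ is $Y^{B'',B'}_{H,K}$. By the definition of $J_{B'}$, this block is independent of $H$ and $K$. So $X$ commutes with $W$. Define
\begin{equation}\label{eq:action}
e_H=\delta P_H+P_HX(1-P_H).
\end{equation}
On $V^{B'}$ this operator is $\delta$ if $H\in B'$, is $0$ if $H\pitchfork B'$, and is $Y_{H,K}$ if $K\in N(H,B')$. These are the formulas of \cite[\S4.2]{An}. The following proof is a version of Andreou's which avoids division by integers.

\begin{proposition}
Formula \eqref{eq:action} makes $\Delta=\Delta(B,V)$ an $A$-module, and $\eps_C\Delta=P_C\Delta$ for all $C\in\cC$.
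\end{proposition}
\begin{proof}
The image of $e_H$ is $P_H\Delta$, where it acts by $\delta$. This gives (B1), (B3) and (B5), and (B2) is clear. The last claim will follow from (B4). So let $H_1\pitchfork H_2$ and, without loss of generality, $v\in V^B$.

First suppose that $H_1\in B$ or $H_1\pitchfork B$, so that $e_{H_1}$ is a scalar on $V^B$. We have $e_{H_2}v=Yv$, where $Y$ is a scalar or $Y=Y_{H_2,K}$ with $K\pitchfork H_1$. By Lemma \ref{lem:basic}, $Y$ commutes with $e_{H_1}$, so (B4) holds on $v$. It follows also that $e_{H_2}$ preserves $P_{H_1}\Delta$.

By symmetry we may now choose $K_i\in N(H_i,B)$ for $i=1,2$. Put $Y_i=Y_{H_i,K_i}$. If the two sets $N(H_i,B)$ are disjoint, then $H_1,K_1$ are transverse with $H_2,K_2$. By Lemma \ref{lem:basic}, the reflections in $Y_1$ fix $K_2$, those in $Y_2$ fix $K_1$, and the roots of the former are orthogonal to those of the latter. Thus $e_{H_2}e_{H_1}v=Y_2Y_1v=Y_1Y_2v=e_{H_1}e_{H_2}v$.

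Otherwise take $K_1=K_2=K$ and put $P=P_{H_1}P_{H_2}$. On $P_{H_1}\Delta$ we have $e_{H_2}=\delta P+PX-PXP$. Moreover $e_{H_1}v=P_{H_1}Xv=Y_1v$, and
\[
PXY_1v=PY_1Xv=PY_1P_KXv=PXP_KXv .
\]
Therefore $e_{H_2}e_{H_1}v=(\delta PX+PXP_KX-PXPX)v$, which is symmetric in $H_1$ and $H_2$.
\end{proof}

We write $\Delta_t(B,V)$ for the same module over $k(t)$, with $\delta$ replaced by $t$. On it, \eqref{eq:action} gives
\begin{equation}\label{eq:infty}
\eps_C=P_C+O(t^{-1}).
\end{equation}

\subsection{Conclusions}
\begin{theorem}\label{th:dim}
For every $\delta\in k^\times$ we have $\dim A=\sum_{B\in\cC}[W:\Stab(B)]\dim Q_B$. The algebra over $k[t^{\pm1}]$ is free of this rank.
\end{theorem}
\begin{proof}
It suffices to work over $k[t^{\pm1}]$. Choose a complement $S_B$ of $kWJ_B$ in $kW$. By Lemma \ref{lem:J}, the map
\[
\bigoplus_{|B|=r}k[t^{\pm1}]\otimes S_B\to I_r/I_{r+1},\qquad (x_B)\mapsto\sum x_B\eps_B
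\]
is onto. Suppose that $(x_B)\ne0$ is in its kernel, and let $x_{B_0}$ have the largest degree $n$ in $t$. Then $\sum x_B\eps_B$ kills the vector $1\otimes1$ of $\Delta_t(B_0,Q_{B_0})$. By \eqref{eq:infty}, the coefficient of $t^n$ in the image of this vector is the class in $kW/kWJ_{B_0}$ of the leading coefficient of $x_{B_0}$. That class is nonzero, a contradiction.
\end{proof}

For $\lambda=(B,V)\in\Pi$, the \emph{Gram operator} $\Gamma_\lambda$ is the action of $\sum_{B'\sim B}\eps_{B'}$ on $\Delta(\lambda)$.

\begin{theorem}\label{th:simple}
Over any field, $\ker\Gamma_\lambda$ is the unique maximal submodule of $\Delta(\lambda)$. The quotients $L(\lambda)$, $\lambda\in\Pi$, are the simple $A$-modules, without repetition. The algebra $A$ is semisimple if and only if $\operatorname{char}k\nmid|W|$ and every $\Gamma_\lambda$ is invertible. This property is unchanged by extension of $k$.
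\end{theorem}
\begin{proof}
We have $\ker\Gamma_\lambda=\bigcap_{B'\sim B}\ker\eps_{B'}$. This is a proper submodule by \eqref{eq:mult}, as $I_{|B|+1}$ kills $\Delta(\lambda)$. A submodule not contained in it meets some $V^{B'}$ nontrivially, and so is everything. The conjugates of $B$ are the maximal $C$ with $\eps_CL(\lambda)\ne0$, and $\eps_BL(\lambda)\cong V$. Hence $L(\lambda)$ determines $\lambda$.

Let $L$ be simple, and take $B$ of largest size with $\eps_BL\ne0$. By Lemma \ref{lem:J}, $\eps_BL$ is a $Q_B$-module. For a simple submodule $V$ of it, the induced map $\Delta(B,V)\to L$ is $A$-linear by \eqref{eq:mult}. So $L\cong L(B,V)$.

If $A$ is semisimple, so is its quotient $kW$, and each $\Delta(\lambda)$ equals its head. When $\operatorname{char}k\nmid|W|$, the $\Gamma_\lambda$ are all invertible exactly when $\sum_{B'\sim B}\eps_{B'}$ is invertible on $\Delta(B,Q_B)$ for all $B$. This condition is insensitive to field extension. If it holds, then over $\bar k$ the $\Delta(\lambda)$ are distinct simple modules, and $\sum(\dim\Delta(\lambda))^2=\dim A$ by Theorem \ref{th:dim}. So $\bar k\otimes A$, and hence $A$, is semisimple.
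\end{proof}

Andreou's description of $Q_B$ persists over all fields. Let $K_B$ be the group generated by the reflections with hyperplane in $B$, and by the $s^{-1}s'$ with $s,s'\in\cR$, $sB=s'B$ and $|B\setminus sB|\ge2$.

\begin{proposition}\label{prop:Q}
Suppose that $W\ne G_{25},G_{32}$, or that $|B|\le1$. Then $B$ is admissible if and only if it is closed. In that case $Q_B=k[\Stab(B)/K_B]$ and $J_B\eps_B=0$.
\end{proposition}
\begin{proof}
The case $|B|\le1$ is immediate. If $B$ is not closed, then $\eps_B\in I_{|B|+1}$ by Lemmas \ref{lem:null} and \ref{lem:closure}, so $Q_B=\eps_B\Delta(B,Q_B)=0$. Let $B$ be closed, let $B'=sB$ with $s\in\cR$ and $|B\setminus B'|\ge2$, and let $H\in B'\setminus B$. The collections $s_KB$, $K\in B\setminus B'$, coincide, by Lemma \ref{lem:star} or by Lemma \ref{lem:bar} and the maximality of frames. Hence the $s_K$ are exactly the reflections mapping $B$ to $B'$, and $Y^{B',B}_{H,K}=\mu_ss_K$. So $J_B$ is generated by $K_B-1$, which kills $\eps_B$ by Lemma \ref{lem:closure}.
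\end{proof}

For $G_{25}$ and $G_{32}$, collections that are not closed can be admissible for special $\mu_s$ \cite[\S6.3]{An}. What follows includes those cases.

\section{Semisimplicity}

From now on $k$ is algebraically closed. Except in the statements of the semisimplicity criteria, we assume that $\operatorname{char}k\nmid|W|$. In positive characteristic, characters are Brauer characters. By (C4), the integers $1,\dots,|B|$ are invertible in $k$ for every collection $B$.

\subsection{A central element}
Put $Z_C=\sum_{s\in\cR\cap\Stab(C)}\mu_ss$, a central element of $k\Stab(C)$. For $\lambda=(B,V)\in\Pi$, let $z_\lambda$ be the scalar by which $Z_B$ acts on $V$. The element
\[
T=Z_\emptyset-\sum_{H\in\cH}e_H
\]
is the sum of the residues of Chen's flat connection \cite{Ch}.

\begin{lemma}\label{lem:T}
For $C\in\cC$ we have $T\eps_C=\big(Z_C-|C|\delta-\sum_{H\pitchfork C}e_H\big)\eps_C$. The element $T$ is central, and it acts on $\Delta(\lambda)$ by $z_\lambda-|B|\delta$.
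\end{lemma}
\begin{proof}
If $N(H,C)\ne\emptyset$, average \eqref{eq:mult} over $K\in N(H,C)$. By Lemma \ref{lem:N} this gives
\[
e_H\eps_C=\sum_{s\in\cR,\ H\in sC}\frac{\mu_s}{|C\setminus sC|}\,s\eps_C .
\]
On summing over these $H$, each $s$ with $sC\ne C$ occurs $|sC\setminus C|$ times. This proves the formula. For $C=\{H\}$ the mirror computation gives the same value for $\eps_CT$. As $T$ commutes with $W$, it is central. Its eigenvalue is read off on $V^B$.
\end{proof}

\subsection{The sum formula and the criterion}
\begin{definition}\label{def:a}
Let $\lambda=(B,V)\in\Pi$. For $C\subseteq B$, let $d(C,B)$ be the least number of members of $B$ that must be adjoined to $C$ to obtain a set contained in no closed proper subset of $B$. For $C\subsetneq B$ closed and $g\in\Stab(C)\cap\Stab(B)$, put
\[
\beta_{C,B}(g)=\sum_{C\subseteq D\subsetneq B}\mathfrak m_g(C,D)\,d(D,B).
\]
Here $D$ runs over the poset of $g$-stable closed collections, and $\mathfrak m_g$ is the M\"obius function of that poset. For closed $C$, define a class function on $\Stab(C)$ by
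\begin{equation}\label{eq:phi}
\varphi^\lambda_C(g)=\sum_{B'\sim B,\ B'\supsetneq C,\ gB'=B'}\beta_{C,B'}(g)\,\chi_{V^{B'}}(g).
\end{equation}
For $\nu=(C,U)\in\Pi$, write $\nu\prec\lambda$ if $C$ is a closed proper subset of a conjugate of $B$. In that case put
\[
a(\lambda,\nu)=\langle\varphi_C^\lambda,\chi_U\rangle_{\Stab(C)},\qquad x_{\lambda\nu}=\frac{z_\lambda-z_\nu}{|B|-|C|}\in k .
\]
Otherwise put $a(\lambda,\nu)=0$.
\end{definition}

The function $\beta$ is, up to sign, an equivariant analogue of Crapo's beta invariant \cite{Cr}. Each $x_{\lambda\nu}$ is a linear form in the $\mu_s$.

\begin{theorem}[Sum formula]\label{th:sum}
Let $\lambda=(B,V)\in\Pi$ and $\delta\in k^\times$. The $a(\lambda,\nu)$ are integers. There is a finite filtration $\Delta(\lambda)\supseteq\Delta^1\supseteq\Delta^2\supseteq\cdots$ by submodules, with $\Delta^1=\ker\Gamma_\lambda$, such that
\[
\sum_{i\ge1}[\Delta^i]=\sum_{\nu\prec\lambda,\ x_{\lambda\nu}=\delta}a(\lambda,\nu)\,[\Delta(\nu)]
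\]
in the Grothendieck group of $A$. Moreover, on $\Delta_t(\lambda)$,
\begin{equation}\label{eq:det}
f_\lambda(t):=\det\big(t^{d(\emptyset,B)}\Gamma_\lambda\big)=\prod_{\nu\prec\lambda}(t-x_{\lambda\nu})^{a(\lambda,\nu)\dim\Delta(\nu)},
\end{equation}
and $f_\lambda$ is a polynomial.
\end{theorem}

We draw the consequences before giving the proof.

\begin{theorem}[Semisimplicity]\label{th:ss}
Let $\delta\in k^\times$. The algebra $\Br^k(W)$ is semisimple if and only if $\operatorname{char}k\nmid|W|$ and $\delta\ne x_{\lambda\nu}$ for all $\lambda,\nu\in\Pi$ with $a(\lambda,\nu)\ne0$. If $\operatorname{char}k\nmid|W|$, a given module $\Delta(\lambda)$ is simple if and only if these inequalities hold for that $\lambda$.
\end{theorem}
\begin{proof}
Apart from its head, $\Delta(C,U)$ has only composition factors indexed by collections smaller than $C$. So the classes $[\Delta(\nu)]$ are linearly independent. By Theorem \ref{th:sum}, $\Delta^1=0$ if and only if every coefficient in the sum formula vanishes. Now apply Theorem \ref{th:simple}.
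\end{proof}

\begin{corollary}\label{cor:int}
If $\operatorname{char}k=0$ and $\mu_s=1$ for all $s$, then $\Br^k(W)$ is semisimple for every $\delta\notin\Z$.
\end{corollary}
\begin{proof}
The set $\cR\cap\Stab(B)$ is stable under powers prime to $|W|$. So all $z_\lambda$, and hence all $x_{\lambda\nu}$, are rational. On the other hand, $V$ can be realized by matrices of algebraic integers. By \eqref{eq:action} and \eqref{eq:infty}, $\det(t^{|B|}\Gamma_\lambda)$ is then a monic polynomial whose coefficients are algebraic integers. Its roots are rational by \eqref{eq:det}, so they are integers.
\end{proof}

For $|B|=1$ and $V$ trivial, this explains the integrality of the roots of Marin's discriminant, observed by computation in \cite[Remark 3.5]{Ma1}.

\begin{example}\label{ex:one}
If $|B|=1$, then $C=\emptyset$ and $\beta=1$, so $a(\lambda,\nu)$ is the multiplicity of $U$ in $\Ind_{\Stab(B)}^WV$. These are the only coefficients when all transverse pairs are null, for instance in rank at most two.
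\end{example}

\begin{example}
Let $W=H_3$ and $\mu_s=1$. For $|B|=1$ we have $\Stab(B)\cong(\Z/2)^3$ and $z_\lambda=3,1,-1$. The constituents of the induced module have $z_\nu$ in $\{15,3,0\}$, $\{5,0,-3\}$ and $\{3,0,-5\}$ respectively. For a frame $B$ we have $Q_B=k$ and $z_\lambda=3$. The function $\beta_{\emptyset,B}$ is $-1$ on the elements fixing the three hyperplanes and $2$ on the others. Indexing characters by their degrees, we get $\varphi_\emptyset^\lambda=\chi_1+\chi_4-2\chi_5$, with $x_{\lambda\nu}=-4,1,0$. The singletons contribute the factor $t^{15}$, so $f_\lambda=t^5(t+4)(t-1)^4$. Thus, for $\delta\ne0$, the algebra is semisimple if and only if $\operatorname{char}k\nmid120$ and $\delta\notin\{-12,-4,-1,1,3,4\}$. The same six numbers appear in \cite{LL}, as values of $\delta^2$, for the folded algebra of type $H_3$.
\end{example}

\subsection{Proof of the sum formula}\label{sec:proof}
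Let $\mathbf A$ be the Brauer-Chen algebra over $k(t)$ with parameter $t$. If $W$ is ordinary, we discard the collections without closure, whose idempotents vanish. If $W$ is framed, we put $\overline C=C$ for all $C$. In both cases $\eps_C=\eps_{\overline C}$.

For collections $C,D$, let $\Lambda_{D,C}\subseteq\eps_D\mathbf A\eps_C$ be the $k[t]$-span of the elements
\[
we_E\eps_C,\qquad w\in W,\quad C\sqcup E\in\cC,\quad D\subseteq w(\overline{C\cup E}).
\]

\begin{lemma}
We have $\Lambda_{F,D}\Lambda_{D,C}\subseteq\Lambda_{F,C}$ and $T\eps_C\in\Lambda_{C,C}$.
\end{lemma}
\begin{proof}
The second claim follows from Lemma \ref{lem:T}. Clearly $w\Lambda_{D,C}=\Lambda_{wD,C}$, and $\Lambda_{D,C}\subseteq\Lambda_{D',C}$ if $D'\subseteq\overline D$. So it suffices to show that $e_H\Lambda_{D,C}\subseteq\Lambda_{D\cup\{H\},C}$ for $H\pitchfork D$. By conjugation we need only consider $y=e_E\eps_C$ with $D\subseteq S=\overline{C\cup E}$. Note that $y$ is a multiple of $\eps_S$. If $H\in S$, then $e_Hy=ty$. If $H\pitchfork S$, then $e_Hy=e_{E\cup\{H\}}\eps_C$. Otherwise $e_Hy=Y_{H,K}y$ with $K\in S\setminus D$. Every $s\in\cR_{K\to H}$ fixes the members of $D$ by Lemma \ref{lem:basic}, so $D\cup\{H\}\subseteq sS$.
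\end{proof}

Thus $\Lambda=\bigoplus_{C,D}\Lambda_{D,C}$ is a $k[t]$-algebra under matrix multiplication, and $T$ defines a central element of it. A $\Lambda$-module $S$ is a direct sum of components $S_C$, and $\Stab(C)$ acts on $S_C$. The corner $\Lambda^0=\Lambda_{\emptyset,\emptyset}$ is the $k[t]$-subalgebra of $\mathbf A$ generated by $W$ and the $e_H$. By Theorem \ref{th:dim}, $\Lambda^0/(t-\delta)=A$ for $\delta\ne0$.

For $\nu\in\Pi$, the lattices $\cL(\nu)_C=k[t]\otimes P_C\Delta(\nu)$ in $\eps_C\Delta_t(\nu)$ form a $\Lambda$-module $\cL(\nu)$. For every $x\in k$, \emph{including $x=0$}, put $\cL_x(\nu)=\cL(\nu)/(t-x)\cL(\nu)$.

Now fix $\lambda=(B,V)$. We may assume $B\ne\emptyset$. Write $M=\Delta_t(\lambda)$ and $\cL=\cL(\lambda)$, and let $B'$ always denote a conjugate of $B$. Let $\cD$ be the set of collections contained in a closed proper subset of some $B'$. Call $F$ \emph{full} if $F\notin\cD$ and $F$ lies in some $B'$. Explicitly, $F\subseteq B'$ is full when $\overline F=B'$ if $W$ is ordinary, and when $|F|\ge\min(2,|B|)$ if $W$ is framed. So $d(C,B')$ is the least size of a set $E\subseteq B'$ with $C\cup E$ full. Furthermore
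\begin{equation}\label{eq:full}
\eps_F=\sum_{B'\supseteq F}\eps_{B'}\quad\text{on }M,\qquad\text{for every full }F.
\end{equation}
This is clear if $W$ is ordinary or $|B|=1$. In the remaining case all $B'\supseteq F$ lie in one frame, so each of these $\eps_{B'}$ kills the other summands of $\eps_FM$.

Let $\cL^\vee_C$ be the set of $v\in\eps_CM$ such that $\Lambda_{F,C}v\subseteq\cL_F$ for all full $F$. This defines a $\Lambda$-module $\cL^\vee\supseteq\cL$. Put $\Omega=\cL^\vee/\cL$.

\begin{lemma}\label{lem:degree}
We have $\cL_C^\vee=G_C^{-1}\cL_C$, where $G_C=\sum_{B'\supseteq C}t^{d(C,B')}\eps_{B'}$ acts on $\eps_CM$. The module $\Omega$ is finite dimensional, $\Omega_C=0$ for $C\notin\cD$, and the character of $\Stab(C)$ on $\Omega_C$ is
\[
g\longmapsto\sum_{B'\supseteq C,\ gB'=B'}d(C,B')\,\chi_{V^{B'}}(g).
\]
\end{lemma}
\begin{proof}
If $\overline{C\cup E}$ contains a full collection, then $C\cup E$ is full or $\eps_{C\cup E}M=0$. So $v\in\cL_C^\vee$ if and only if $e_Ev\in\cL_\emptyset$ whenever $C\sqcup E$ is full. By \eqref{eq:full}, the components of such an $e_Ev$ are the $t^{|E|}\eps_{B'}v$ with $B'\supseteq C\cup E$. Minimizing $|E|$ for each $B'$ shows that the condition is $G_Cv\in\cL_C$.

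By \eqref{eq:infty}, $G_C=D_C(1+O(t^{-1}))$, where $D_C=\sum_{B'\supseteq C}t^{d(C,B')}P_{B'}$. So $G_C$ is invertible over $k(t)$, and $\Omega_C\cong\cL_C/G_C\cL_C$ as a $\Stab(C)$-module. The multiplicity of a simple module $U$ in this cokernel is the degree of the determinant of $G_C$ on $\Hom_{\Stab(C)}(U,\cL_C)$. That degree is the same for $D_C$, whose cokernel has the stated character.
\end{proof}

Let $\cM$ be the category of finite-dimensional $\Lambda$-modules $S$ with $S_C=0$ for $C\notin\cD$.

\begin{lemma}\label{lem:basis}
The classes $[\cL_x(\nu)]$, for $x\in k$ and $\nu\prec\lambda$, form a basis of the Grothendieck group of $\cM$.
\end{lemma}
\begin{proof}
These modules lie in $\cM$. Let $S\in\cM$ be simple, with $t$ acting by $x$, and take $C$ of largest size with $S_C\ne0$. We claim that $C$ is closed. If $W$ is ordinary, then $\eps_C\in\Lambda_{C,\overline C}\cap\Lambda_{\overline C,C}$ identifies $S_C$ with $S_{\overline C}$, so $C=\overline C$. If $W$ is framed, then $C\in\cD$ forces $|C|\le1$. In both cases $J_C\eps_C=0$ by Proposition \ref{prop:Q}.

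An element $we_E\eps_C\in\Lambda_{C,C}$ with $E\ne\emptyset$ factors through the component $C\cup E$, so it kills $S_C$. Hence $\Lambda_{C,C}$ acts on $S_C$ through $Q_C$, and $U=S_C$ is a simple $Q_C$-module. The same description of the action applies to $\cL_x(C,U)_C$. A simple $\Lambda$-module is determined by any nonzero component $S_C$, viewed as a $\Lambda_{C,C}$-module. So $S$ is the unique composition factor of $\cL_x(C,U)$ that is nonzero at $C$.

For every $(C,U)\prec\lambda$, this distinguished factor determines $x$ and the class of $(C,U)$. All other factors are supported on smaller collections. The transition matrix to the simple modules is therefore unitriangular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sum}]
Write $[\Omega]=\sum n_{x,\nu}[\cL_x(\nu)]$ with $n_{x,\nu}\in\Z$. The Grothendieck group is graded by the eigenvalues of the central pair $(t,T)$. For $\nu=(C,U)$, this pair acts on $\cL_x(\nu)$ by $(x,z_\nu-|C|x)$. On $\Omega$ we have $T=z_\lambda-|B|t$. Hence $n_{x,\nu}=0$ unless $x=x_{\lambda\nu}$, and
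\begin{equation}\label{eq:Omega}
[\Omega]=\sum_{\nu\prec\lambda}n_\nu\,[\cL_{x_{\lambda\nu}}(\nu)],\qquad n_\nu\in\Z .
\end{equation}
For closed $D\in\cD$ put $\psi_D=\sum_Un_{(D,U)}\chi_U$. Take characters of the components of \eqref{eq:Omega} at a closed $C\in\cD$. By Lemma \ref{lem:degree} we obtain, for $g\in\Stab(C)$,
\[
\sum_{\substack{D\in\cD\text{ closed}\\ D\supseteq C,\ gD=D}}\psi_D(g)=\sum_{B'\supseteq C,\ gB'=B'}d(C,B')\,\chi_{V^{B'}}(g).
\]
For fixed $g$, M\"obius inversion gives $\psi_C(g)=\varphi^\lambda_C(g)$. Thus $n_\nu=a(\lambda,\nu)$.

Now take components at $\emptyset$. The operator $G_\emptyset=t^{d(\emptyset,B)}\Gamma_\lambda$ preserves $\cL_\emptyset$, and its determinant is monic by \eqref{eq:infty}. The order of this determinant at $x$ is the dimension of the $(t-x)$-primary part of $\Omega_\emptyset$. So \eqref{eq:Omega} gives \eqref{eq:det}.

Finally put $\pi=t-\delta$. Following Jantzen, let $\Delta^i$ be the image of $\cL_\emptyset\cap\pi^i\cL_\emptyset^\vee$ in $\cL_\emptyset/\pi\cL_\emptyset=\Delta(\lambda)$. Then $\Delta^1=\ker\Gamma_\lambda$. Division by $\pi^i$ identifies $\Delta^i$ with the $\pi^i$-torsion of $\Omega_\emptyset$ modulo its $\pi^{i-1}$-torsion. Hence $\sum_{i\ge1}[\Delta^i]$ is the class of the $\pi$-primary part of $\Omega_\emptyset$, which is given by \eqref{eq:Omega}.
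\end{proof}

\subsection{The value $\delta=0$}
The ring of definition in \cite{An} inverts $\delta$, so a fibre at $0$ requires a choice of form over $k[t]$; compare \cite{LL}. We take the form generated by $W$ and the $e_H$, and for $\delta=0$ we \emph{define} $\Br^k(W)=\Lambda^0/t\Lambda^0$. Its dimension is that of Theorem \ref{th:dim}. For the symmetric group it is the usual diagram algebra. In general it is a quotient of the algebra presented by (B1)--(B5) with $\delta=0$.

\begin{theorem}\label{th:zero}
For every $\delta\in k$, the algebra $\Br^k(W)$ is semisimple if and only if $\operatorname{char}k\nmid|W|$ and $f_\lambda(\delta)\ne0$ for all $\lambda$, that is,
\[
\sum_{\nu\prec\lambda,\ x_{\lambda\nu}=\delta}a(\lambda,\nu)\dim\Delta(\nu)=0\qquad\text{for all }\lambda\in\Pi .
\]
\end{theorem}
\begin{proof}
Only $\delta=0$ remains, and the quotient $kW$ again forces $\operatorname{char}k\nmid|W|$. Keep the notation of Subsection \ref{sec:proof}, with $d=d(\emptyset,B)$ and $G=G_\emptyset$. By \eqref{eq:full}, $e_E=t^{|E|-d}P_EG$ on $M$ for full $E$. Call $E$ a \emph{base} if it is full of size $d$.

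Each $P_{B'}$ is a linear combination of the $P_E$ with $E$ a base. Indeed $P_{B'}=P_E$ for any base $E\subseteq B'$, unless $W$ is framed and $B'=\{1,2,3\}$ lies in a frame $\{1,2,3,4\}$. In that case $2P_{B'}=P_{\{1,2\}}+P_{\{1,3\}}-P_{\{1,4\}}$. Let $\mathfrak a$ be the ideal of $\Lambda^0$ spanned by the $we_E$ with $E\notin\cD$. Since the $wP_{B'}$ span $\End_k\Delta(\lambda)$, the image of $\mathfrak a$ in $\End(\cL_\emptyset)$ is $\End(\cL_\emptyset)G$.

Suppose that $G$ is invertible modulo $t$ for every $\lambda$. Then each $N_\lambda=\cL(\lambda)_\emptyset/t\cL(\lambda)_\emptyset$ is simple. Moreover $\bigcap_Ee_EN_\lambda=V^B$, where $E$ runs over the bases in $B$. For any $\nu$ we have $\bigcap_Ee_EN_\nu\subseteq P_BN_\nu$. So if $N_\lambda\cong N_\nu$ and the collection of $\nu$ is no larger than $B$, then $\nu=\lambda$. Counting dimensions shows that $\Lambda^0/t\Lambda^0$ is semisimple.

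Conversely, suppose that this algebra is semisimple. By Proposition \ref{prop:Q}, $\Lambda^0/\mathfrak a$ is spanned by the $wt^{d(\emptyset,C)}\eps_C$, with $C\in\cD$ closed and $w\in W/K_C$. There are $\sum_{\nu\prec\lambda}(\dim\Delta(\nu))^2$ of these. The rank of $\Lambda^0/\mathfrak a$ is at least this number, because $\mathfrak a$ kills the distinct absolutely simple modules $\Delta_t(\nu)$, $\nu\prec\lambda$. So $\Lambda^0/\mathfrak a$ is free. Thus $\mathfrak a/t\mathfrak a$ is an ideal of a semisimple algebra, and it has an identity element. Let $YG$ be the image of a lift of it. Then $GYG\equiv G$ modulo $t\End(\cL_\emptyset)G$, so $GY\equiv1$ modulo $t$.
\end{proof}

\section{The infinite series}

Let $W=G(m,p,n)$ with $n\ge3$; smaller $n$ is covered by Example \ref{ex:one}. Put
\[
\mathcal Y_n=\{y\in\Z:|y|\le n-3\}\cup\{1,3,5,\dots,2n-3\}.
\]
The reflections in the hyperplanes $H_{ij}^\kappa:z_i=e^{2\pi\sqrt{-1}\kappa/m}z_j$ are conjugate, and we write $\mu$ for their parameter. For $m=1$ and $\delta\ne0$, the theorem of Rui \cite{Ru,RS1} says that the algebra is semisimple if and only if $\operatorname{char}k\nmid n!$ and $\delta\ne\mu(1-y)$ for all $y\in\mathcal Y_n$.

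Let $m\ge2$. When $\operatorname{char}k\nmid|W|$, we identify the group $\U_m$ of $m$-th roots of unity with a subgroup of $k^\times$. Let $\mu_\xi$ be the parameter of the diagonal reflections with eigenvalue $\xi$. For $j,q\in\Z/m$ put
\[
\eta_j=\sum_{\xi\in\U_{m/p}\setminus\{1\}}\mu_\xi\,\xi^j,\qquad
\theta_q=\begin{cases}1&\text{if $m$ is odd},\\1+(-1)^q&\text{if $m$ is even}.\end{cases}
\]

\begin{theorem}\label{th:series}
Let $m\ge2$, $n\ge3$ and $\delta\in k$. The algebra $\Br^k(G(m,p,n))$ is semisimple if and only if $\operatorname{char}k\nmid|W|$ and $\delta$ is none of the following elements of $k$, where $y\in\Z$ and $j,j'\in\Z/m$:
\begin{enumerate}
\item $\mu\theta_{2j}-2\eta_j-m\mu y$, with $y\in\mathcal Y_n$;
\item $\mu\theta_{j+j'}-\eta_j-\eta_{j'}-m\mu y$, with $j\ne j'$ and $|y|\le n-2$;
\item $m\mu y$, with $|y|\le n-1$, in the case $p<m$;
\item $\mu(1-y)$, with $y\in\mathcal Y_n$, in the case $m=p=2$.
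\end{enumerate}
\end{theorem}

For $m=p=2$, $k=\mathbb C$ and $\delta\neq0$, this recovers the criterion of \cite{LL} in type $D_n$. The division into (1) and (2) parallels the Brauer and walled Brauer factors of \cite{BCD}.

\begin{proof}
By Theorem \ref{th:zero} we must find the roots of the $f_\lambda$. Put $\widetilde W=G(m,1,n)$, which normalizes $W$ and preserves the parameters. Two hyperplanes are transverse exactly when they involve disjoint sets of coordinates, except that $H_{ij}^0\pitchfork H_{ij}^1$ if $m=p=2$. A pair containing a coordinate hyperplane is null. If $m=p=2$ and $B$ contains $H_{12}^0$, $H_{12}^1$ and exactly one $H_{34}^\kappa$, then $|N(H_{13}^0,B)|=3$. So the nonempty closed collections are:
\begin{itemize}
\item the \emph{matchings}, that is, the $\widetilde W$-conjugates of $B_r=\{H_{12}^0,H_{34}^0,\dots,H_{2r-1,2r}^0\}$;
\item the single coordinate hyperplanes, if $p<m$;
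\item the \emph{doubled matchings}, which contain $H_{ij}^0$ and $H_{ij}^1$ together, if $m=p=2$.
\end{itemize}
The simple modules of $G(m,1,n')$ are indexed by multipartitions $\sigma=(\sigma^{(j)})_{j\in\Z/m}$ of $n'$. Let $\ct(b)$ be the content of a box $b$. The sum $\sum\mu_ss$ over the reflections of $W$ lying in $G(m,1,n')$ acts on the module $\sigma$ by
\[
c(\sigma)=\sum_j\sum_{b\in\sigma^{(j)}}\big(m\mu\ct(b)+\eta_j\big).
\]

\emph{Coefficients for matchings.} The stabilizer of $B=B_r$ in $\widetilde W$ is $\big((S_2\times\U_m)\wr S_r\big)\times G(m,1,n-2r)$. The group $K_B$ is generated by the factors $S_2$ and by the elements exchanging two blocks with mutually inverse scalars. It is thus the subgroup of the first factor on which the product of the $r$ scalars is $1$. The quotient by $K_B$ is $\U_m\times G(m,1,n-2r)$. Its simple modules $V(q,\sigma)$ are indexed by $q\in\Z/m$ and a multipartition $\sigma$, and $Z_B$ acts on them by $r\mu\theta_q+c(\sigma)$.

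Define $\widetilde\varphi_C$ by \eqref{eq:phi}, using $V(q,\sigma)$ and all $\widetilde W$-conjugates of $B$. Its restriction to $\Stab(C)\subseteq W$ is $\sum_\lambda\varphi^\lambda_C$. Here $\lambda$ runs over the simple summands of the restricted modules, at one representative of each $W$-orbit in $\widetilde WB$. Every admissible pair on a matching occurs in such a sum. Since the $f_\lambda$ are polynomials, it is enough to find the roots of $\prod_\lambda f_\lambda$.

Let $C=B_{r-l}$ with $1\le l\le r$. All subsets $D$ of $B$ are closed, and $d(D,B)=|B\setminus D|$. Hence $\beta_{C,B}(g)$ is $l$ if $g$ permutes $B\setminus C$ in a single cycle, and $0$ otherwise. This class function of $S_l$ has the power sum $\mathsf p_l$ as Frobenius characteristic. Use one alphabet $\mathbf x_j$ for each $j$, and put $s_\sigma=\prod_js_{\sigma^{(j)}}(\mathbf x_j)$; see \cite[Chapter I, \S8 and Appendix B]{Mac}. The module of $G(m,1,2)$ induced from the character $1\otimes\xi^q$ of $S_2\times\U_m$ has characteristic $\sum F_{jj'}$. The sum is over unordered pairs with $j+j'=q$, and
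\[
F_{jj}=h_2(\mathbf x_j),\qquad F_{jj'}=h_1(\mathbf x_j)h_1(\mathbf x_{j'})\quad(j\ne j').
\]
So $\widetilde\varphi_C$ is the product of the $q$-th power character on the wreath factor of the stabilizer of $C$ with the virtual character of $G(m,1,n-2r+2l)$ whose characteristic is $\sum s_\sigma\,\mathsf p_l[F_{jj'}]$. A term $s_\tau$ of $s_\sigma\,\mathsf p_l[F_{jj'}]$ gives the value
\begin{equation}\label{eq:value}
x=\mu\theta_{j+j'}-\eta_j-\eta_{j'}-m\mu y,\qquad y=\frac1l\sum_{b\in\tau/\sigma}\ct(b).
\end{equation}

\emph{All these values occur in (1) or (2).} If $j\ne j'$, then $\tau$ arises by adding a rim hook of length $l$ to each of the components $j$ and $j'$. So $y$ is the largest content in one hook plus the smallest content in the other. It is an integer with $|y|\le(|\tau^{(j)}|-1)+(|\tau^{(j')}|-1)\le n-2$.

Let $j=j'$, and put $b_u=\sigma^{(j)}_u-u$. We have $\mathsf p_l[h_2]=\sum_{u\le v}(x_ux_v)^l$. Multiplying the alternant of $\sigma^{(j)}$ by it shows that the sequence $(\tau^{(j)}_u-u)$ arises from $(b_u)$ by adding $l$ in positions $u$ and $v$ and reordering. Up to a constant, the total content is $\sum_ub_u(b_u+1)/2$. If $u<v$, this gives $y=b_u+b_v+l+1\le n-3$. If $u=v$, it gives $y=2b_u+2l+1$, which is odd and at most $2n-3$.

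It remains to bound $y$ from below. The plethysm $\mathsf p_l[h_2]$ is an integral combination of constituents of $h_2^l$. By Pieri's rule, $\tau^{(j)}$ is obtained from $\sigma^{(j)}$ by adding $l$ horizontal strips of size two. In a partition of size at most $n$, two boxes in different columns have total content at least $3-n$. Hence $y\ge3-n$, and $y\in\mathcal Y_n$.

\emph{All values in (1) are roots, and so are those in (2) if $m\ge3$.} Take $r=l=1$, where there is no cancellation by Example \ref{ex:one}. For (1), let $\tau^{(j)}$ have size $n'\le n$, and put the other boxes in another component. Removing two boxes from a row gives $y=2n'-3$, for $n'\ge2$. Removing the two ends of the hook $(n'-1,1)$ or of its transpose gives $y=\pm(n'-3)$, for $n'\ge3$. For (2), let $\tau^{(j)}$ be one box, let $\tau^{(j')}$ be a row or column of length at most $n-1$, and put the other boxes in a third component.

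If $m=2$, the values in (2) are the $2\mu y$ with $|y|\le n-2$. They occur in (3) if $p=1$. If $p=2$, they occur in (1) for $y\ge0$ and in (4) for $y<0$.

\emph{Coordinate hyperplanes.} The stabilizer in $\widetilde W$ is $G(m,1,n-1)\times\U_m$. We induce the modules $\sigma\otimes\xi^j$ that are trivial on $\U_{m/p}$. This adds a box $b$ to component $j$, and $x=-m\mu\ct(b)$. There is no cancellation. As $m\ge2$, the contents that occur are all integers of absolute value at most $n-1$. This gives (3).

\emph{Doubled matchings.} Here $m=p=2$. We may assume $\delta\ne0$, since $0$ occurs in (1). The projection $W\to S_n$ and $e_{H_{ij}^\kappa}\mapsto e_{H_{ij}^0}$ define a surjection $\Br^k(W)\to\Br^k(S_n)$. Let $B$ be the double of $B_r$. For $i\le2r$ and any $i'\ne i$, the group $K_B$ contains the product of the reflections in $H^0_{ii'}$ and $H^1_{ii'}$. So it contains all diagonal matrices of $W$. It also contains $S_2\wr S_r$. Hence every simple $Q_B$-module $V$ comes from an admissible pair $(B_r,V)$ for $S_n$. The module $\Delta(B,V)$ maps onto the inflation of the corresponding standard module of $\Br^k(S_n)$, and the dimensions agree. All standard modules of $\Br^k(S_n)$ with $r\ge1$ arise in this way. By Rui's theorem and Theorem \ref{th:simple}, they are all simple if and only if $\delta$ avoids (4).
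\end{proof}

\begin{thebibliography}{CFW}

\bibitem[An]{An} I. Andreou, \emph{The representations of the Brauer-Chen algebra}, arXiv:2404.16011.

\bibitem[BCD]{BCD} C. Bowman, A. G. Cox and M. De Visscher, \emph{Decomposition numbers for the cyclotomic Brauer algebras in characteristic zero}, arXiv:1205.3345.

\bibitem[Ch]{Ch} Z. Chen, \emph{Flat connections and Brauer type algebras}, arXiv:1102.4389.

\bibitem[CFW]{CFW} A. M. Cohen, B. Frenk and D. B. Wales, \emph{Brauer algebras of simply laced type}, Israel J. Math. 173 (2009).

\bibitem[Cr]{Cr} H. H. Crapo, \emph{A higher invariant for matroids}, J. Combin. Theory 2 (1967).

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

\bibitem[KK]{KK} V. G. Kac and D. A. Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. 34 (1979).

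\bibitem[LL]{LL} S. Liu and Y. Luan, \emph{Semisimplicity of Brauer algebras associated with finite Coxeter types}, arXiv:2611.22741.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Ma1]{Ma1} I. Marin, \emph{Krammer representations for complex braid groups}, arXiv:0711.3096.

\bibitem[Ma2]{Ma2} I. Marin, \emph{Truncations and extensions of the Brauer-Chen algebra}, arXiv:1901.06133.

\bibitem[OT]{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[Ru]{Ru} H. Rui, \emph{A criterion on the semisimple Brauer algebras}, J. Combin. Theory Ser. A 111 (2005).

\bibitem[RS1]{RS1} H. Rui and M. Si, \emph{A criterion on the semisimple Brauer algebras II}, J. Combin. Theory Ser. A 113 (2006).

\bibitem[RS2]{RS2} H. Rui and M. Si, \emph{Discriminants of Brauer algebras}, arXiv:math/0607267.

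\bibitem[RX]{RX} H. Rui and J. Xu, \emph{On the semisimplicity of the cyclotomic Brauer algebras, II}, arXiv:math/0702633.

\bibitem[We]{We} H. Wenzl, \emph{On the structure of Brauer's centralizer algebras}, Ann. of Math. 128 (1988).

\end{thebibliography}

\end{document}
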